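\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{The Sample Complexity of Sparse Blind Deconvolution and Demixing Through $\ell_{1,2}$-Minimization}
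\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many measurements $\ell_{1,2}$-minimization needs for sparse blind deconvolution and demixing with fixed filter subspaces and Gaussian dictionaries. For filters of dimension $k$ and signals with $s$ out of $n$ active coefficients, the guarantee of Flinth and its successors require at least of the order $ks\log n$ measurements. We replace this by an explicit function of the subspaces and the signal. Under mild regularity assumptions, this function is also necessary, up to a constant, for every individual signal. For well-conditioned frames it is of the order $s(k+\log(en/s))$ when the filters are incoherent and $ks\log(en/s)$ in the worst case. For a single incoherent filter, an equal-norm frame, large $k$ and $s$, and $s=o(n)$, we prove a sharp phase transition at $2ks$ measurements. Entrywise $\ell_1$-minimization provably needs an additional logarithmic factor. We also improve Flinth's stability and robustness bounds by a factor $\sqrt s$.
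\end{abstract}

\section{Introduction}
Suppose that $r$ users send signals $z_i\in\C^q$ through unknown channels $h_i\in\C^q$, and that a receiver records the superposition
\[
 v=\sum_{i\in[r]}h_i*z_i,\qquad [r]=\{1,\dots,r\}.
\]
Finding all pairs $(h_i,z_i)$ from $v$ is the \emph{blind deconvolution and demixing problem}. In its sparse version, the Fourier transforms have the form $\hat h_i=B^if_i$ and $\hat z_i=A^ix_i$. The matrices $B^i\in\C^{q,k_i}$ and $A^i\in\C^{q,n_i}$ are known, $f_i$ is arbitrary, and $x_i$ has $s_i$ nonzero entries.

Lifting (Ahmed, Recht and Romberg 2014 \cite{ARR}; Ling and Strohmer 2015 \cite{LS}) makes the problem linear. Let $(b^i_\ell)^*$ and $(a^i_\ell)^T$ be the rows of $B^i$ and $A^i$, and put $Z_i=f_ix_i^T$. Up to normalization, $\hat v$ is the image of the tuple $\calZ=(Z_i)_{i\in[r]}$ under
\[
 \calA:\bigoplus_{i\in[r]}\C^{k_i,n_i}\to\C^q,\qquad
 \calA(\calZ)=\Big(\sum_{i\in[r]}(b^i_\ell)^*Z_ia^i_\ell\Big)_{\ell\in[q]}.
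\]
The tuple has $n=\sum_in_i$ columns of length at most $k=\max_ik_i$, and only $s=\sum_is_i$ of them are nonzero. Writing $\norm{\calZ}_{1,2}$ for the sum of the Euclidean norms of the columns, one therefore solves
\begin{equation}
 \min\norm{\calZ}_{1,2}\quad\text{subject to}\quad\norm{\calA(\calZ)-y}_2\le\sigma. \tag{$\calP^\sigma_{1,2}$}
\end{equation}
We write $\calP_{1,2}$ for the program with exact data and $\sigma=0$.

Let the $A^i$ be Gaussian, and let the $B^i$ have orthonormal columns with $\mu_-^2\le\frac q{k_i}\norm{b^i_\ell}_2^2\le\mu_+^2$. The main theorem of (Flinth 2018 \cite{Flinth}) states that a fixed column-sparse tuple is recovered with probability $1-\epsilon$ when
\begin{equation}\label{eq:Flinth}
 q\gtrsim\mu_+^2ks\,\log\Big(1+\frac{\mu_+^4k\sum_is_ik_i}{\mu_-^2\min_ik_i}\Big)\log\frac{nk}{\epsilon}.
\end{equation}
This is close to what \cite{LS} requires for entrywise $\ell_1$-minimization, although $\ell_{1,2}$-minimization does better in the experiments of \cite{LS}. It also exceeds the order $s(k+\log n)$ that suffices for a map with i.i.d.\ Gaussian entries (Cand\`es and Recht 2013 \cite{CR}).

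In this paper we identify the quantity that governs recovery. It consists of a dimension term, free of logarithms, and a term in which $\log(en/s)$ is multiplied by a measure of the coherence of the signal. We prove that it is sufficient and, under mild assumptions, necessary. For large incoherent instances we find the exact constant.

After a review of earlier work, Section~\ref{sec:main} states the results and derives the recovery guarantees from five lemmas. Section~\ref{sec:proofs} proves these lemmas and the lower bounds.

\subsection{Related work}
The closest later results concern $r=1$ and real Gaussian dictionaries. With $\mu_{\max}=\sqrt q\max\abs{B_{\ell\kappa}}$, exact recovery is proved in (Xie, Wakin and Tang 2019 \cite{XWT1}) for $q\gtrsim\mu_{\max}^2ks(\log(n-s)+\log q)\log^2q$. The noise bound there is of the order $\sqrt s\,\sigma$, as in \cite{Flinth}. For the group Lasso, (Xie, Wakin and Tang 2020 \cite{XWT2}) obtain support recovery when
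\begin{equation}\label{eq:XWT}
 q\gtrsim\mu_{\max}^2ks\big(\log(n-s)+\log^2q\big).
\end{equation}
As far as we know, \eqref{eq:Flinth} and \eqref{eq:XWT} are the best available conditions for general frames. In both, $ks$ is multiplied by $\log n$.

If the $b_\ell$ are repeated multiples of the standard basis vectors, then $\calA$ is block diagonal. For this design, (Wang, Liang and Xing 2013 \cite{WLX}) find a signal-dependent threshold for support recovery by the group Lasso. They adapt the sparsity-overlap function of (Obozinski, Wainwright and Jordan 2011 \cite{OWJ}), and our coherence term extends their function to arbitrary frames. Group restricted isometry properties of block diagonal matrices, with several logarithmic factors, are proved in (Koep, Behboodi and Mathar 2019 \cite{KBM}).

Other programs use other structure. Nuclear norm minimization demixes at a rate close to $r\max_i(k_i+n_i)$ but does not profit from sparsity (Jung, Krahmer and St\"oger 2018 \cite{JKS}). Hierarchical thresholding also handles filters with unknown support, and its guarantee again contains the product of the two sparsities and $\log n$ (Flinth, Roth and Wunder 2022 \cite{FRW}). That paper also surveys nonconvex methods which come close to $s+k$ measurements under further assumptions. Our lower bounds concern the convex programs only.

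\section{Main Result}\label{sec:main}
We number the columns of a tuple consecutively by $j\in[n]$ and write $\calZ(j)$ for the $j$th one. If it belongs to user $i$, we put $B_j=B^i$ and $b_{\ell j}=b^i_\ell$, and we let $a_j=(a_{\ell j})_{\ell\in[q]}$ be the corresponding column of $A^i$. With $D_v=\diag(v)$,
\[
 \calA(\calZ)=\sum_{j\in[n]}\calA_j\calZ(j),\qquad \calA_j=D_{a_j}B_j.
\]
A subscript $J\subseteq[n]$ means restriction to the columns in $J$. An unlabelled norm is the operator norm. The letters $c,C$ denote positive universal constants whose values may change, and $\epsilon\in(0,1)$.

Fix a tuple $\calZ_0$ and a set $S$ of $s\ge1$ of its nonzero columns, $s_i$ of which belong to user $i$. Put
\[
 \calE=\Big(\frac{\calZ_0(j)}{\norm{\calZ_0(j)}_2}\Big)_{j\in S},\qquad L=\log\frac{en}s .
\]
A \emph{representation} is a matrix $W=(w_{\ell j})\in\C^{[q]\times S}$ with $\sum_\ell w_{\ell j}b_{\ell j}=\calE(j)$ for all $j\in S$. We write $\omega\in\R^q$ for the vector of Euclidean norms of its rows. The concentration of $\omega$ is measured by the seminorm
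\[
 N(v)=\max_{i\in[r]}\norm{D_vB^i}=\max_{i\in[r]}\Big\lVert\sum_{\ell}\abs{v_\ell}^2b^i_\ell(b^i_\ell)^*\Big\rVert^{1/2}.
\]
Our assumptions are the following.
\begin{enumerate}[(a)]
\item {\bf Gaussian dictionaries.} The $a_{\ell j}$ are independent standard complex Gaussians, with $\E\abs{a_{\ell j}}^2=1$.
\item {\bf Parseval frames.} $\sum_\ell b^i_\ell(b^i_\ell)^*=\id$ for every $i$.
\item {\bf Frame norms.} The numbers $\nu\le1$ and $\mu\ge1$ are defined by $\nu=\mu^2k/q=\max_{i,\ell}\norm{b^i_\ell}_2^2$.
\item {\bf Number of measurements.} For a representation $W$ and a sufficiently large universal constant $C_0$,
\[
 q\ge C_0\Big(Q(W)+\mu^2k\log\frac{2rk}\epsilon\Big),\qquad\text{where}\quad Q(W):=\mu^2k\norm W_F^2+qN(\omega)^2L .
\]
\end{enumerate}
Assumptions (a) to (c) hold throughout. They give $\mu\le\mu_+$ and
\[
 \norm W_F^2\ge s,\qquad N(v)\le\norm v_\infty,\qquad N(v)\le\sqrt\nu\,\norm v_2 .
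\]
We call the frames \emph{equal-norm} if $\norm{b^i_\ell}_2^2=k_i/q$ for all $i$ and $\ell$. This is the case when each filter has a known support, since $B^i$ then consists of columns of the Fourier matrix.

The \emph{canonical} representation $w_{\ell j}=b_{\ell j}^*\calE(j)$ satisfies $\norm W_F^2=s$ and
\begin{equation}\label{eq:canonical}
 Q(W)\le s\big(\mu^2k+\mu_0^2L\big),\qquad
 \mu_0^2:=\frac qs\max_\ell\sum_{j\in S}\abs{b_{\ell j}^*\calE(j)}^2\in[1,\mu^2k].
\end{equation}
For a single filter, $\mu_0^2=q\norm{\hat h}_\infty^2/\norm{\hat h}_2^2$ is the coherence used in \cite{ARR}. Other representations can be much flatter, as is familiar from Kashin representations (Lyubarskii and Vershynin 2010 \cite{LV}).

\begin{theo}\label{th:main}
Assume (d). With probability at least $1-\epsilon$, the following holds for all $y$ and $\sigma$ with $\norm{\calA(\calZ_0)-y}_2\le\sigma$. Every solution $\calZ^*$ of $\calP^\sigma_{1,2}$ satisfies
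\[
 \norm{\calZ^*-\calZ_0}_F\le C\sigma+C\sqrt{\frac{\mu^2kL}q}\,\Big(\norm{(\calZ_0)_{S^c}}_{1,2}+\norm W_F\,\sigma\Big).
\]
In particular, if $\calZ_0$ is supported on $S$, it is the unique solution of $\calP_{1,2}$.
\end{theo}

The converse holds signal by signal.

\begin{theo}\label{th:converse}
For every $\beta\ge1$ there is a constant $C_\beta$ with the following property. Suppose that $\norm{b^i_\ell}_2^2\ge\nu/\beta$ and $\log(en_i/s)\ge L/\beta$ for all $i$ and $\ell$, and that $n\ge C_\beta\log k$. If $\calZ_0$ is supported on $S$ and solves $\calP_{1,2}$ with probability at least $\frac12$, then
\[
 q\ge C_\beta^{-1}\min_WQ(W).
\]
\end{theo}

The condition on the $n_i$ is automatic for $r=1$. If $s\ge\log(2rk/\epsilon)$, the last term in (d) is at most $Q(W)$, so the two theorems match up to a constant factor. For smaller $s$ we do not claim that this term is needed. In the incoherent regime, the constant can be determined too.

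\begin{theo}\label{th:sharp}
Consider a sequence of instances with equal-norm frames, $\calZ_0$ supported on $S$, $s\to\infty$ and $\log(rk)=o(s)$. Fix $\delta\in(0,1)$ and put
\[
 q_*=ks+\sum_{i\in[r]}s_ik_i,\qquad n^*=\sum_{i:\,k_i=k}n_i .
\]
\begin{enumerate}[(i)]
\item If $q\ge(1+\delta)q_*$ and $\mu_0^2L=o(\min(k,s))$, then $\calZ_0$ is the unique solution of $\calP_{1,2}$ with probability tending to $1$.
\item If $q\le(1-\delta)q_*$ and $s=o(n^*)$, then $\calZ_0$ solves $\calP_{1,2}$ with probability tending to $0$.
\end{enumerate}
When all $k_i$ are equal, $q_*=2ks$ and $n^*=n$.
\end{theo}

The same tools give a guarantee for all signals at once, and a lower bound for $\ell_1$-minimization.

\begin{prop}\label{prop:uniform}
Let $q\ge C\mu^2k\big(sL+\log(k/\epsilon)\big)$. With probability at least $1-\epsilon$, for all $\calZ_0,y,\sigma$ with $\norm{\calA(\calZ_0)-y}_2\le\sigma$, every solution of $\calP^\sigma_{1,2}$ satisfies
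\[
 \norm{\calZ^*-\calZ_0}_F\le\frac C{\sqrt s}\min_{\abs J=s}\norm{(\calZ_0)_{J^c}}_{1,2}+C\sigma .
\]
\end{prop}

\begin{prop}\label{prop:l1}
Let $r=1$, let the frame be equal-norm, and let $s\ge\log k$ and $n\ge Cq$. Suppose that $Z_0$ is supported on $S$ and that these $s$ columns have no zero entries. If, with probability at least $\frac12$, $Z_0$ minimizes the entrywise $\ell_1$-norm subject to $\calA(Z)=\calA(Z_0)$, then $q\ge cks\log(n/q)$.
\end{prop}

\begin{rem}
By \eqref{eq:canonical}, assumption (d) holds as soon as
\[
 q\gtrsim\mu^2k\Big(s+\log\frac{2rk}\epsilon\Big)+\mu_0^2\,s\log\frac{en}s .
\]
Even for the largest possible $\mu_0$, this removes the first logarithm of \eqref{eq:Flinth}, and there is no counterpart of the term $ks\log^2q$ in \eqref{eq:XWT}. When $\mu_0^2L\le k$ and $s\ge\log(2rk/\epsilon)$, no logarithm remains. The error bound in \cite{Flinth} is $C\norm{(\calZ_0)_{S^c}}_{1,2}+C\sqrt s\,\sigma$ for a fixed signal. Proposition~\ref{prop:uniform} divides both terms by $\sqrt s$, holds uniformly, and needs fewer measurements.
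\end{rem}

\begin{rem}
Both extremes occur for short filters. Let $r=1$ and $B_{\ell\kappa}=q^{-1/2}e^{2\pi\mathrm i\ell\kappa/q}$ for $0\le\kappa<k$.

If $k$ is a power of two and $f$ is the Rudin--Shapiro sequence, then $\mu_0^2\le2$. For $k=s$ and $n=s^3$, say, $\ell_{1,2}$-minimization has its transition at $2ks$, while $\ell_1$-minimization needs $cks\log s$ measurements.

Now let $f=k^{-1/2}(1,\dots,1)$. Let $u$ be the unit vector that is constant and positive on the first $\lceil k/2\rceil$ coordinates and zero elsewhere, and put $x=u*u\in\R^k$. Then $(Bx)_\ell=\sqrt q\,(Bu)_\ell^2$ and $x^*f\ge\sqrt k/2$. For every representation, the Cauchy--Schwarz inequality gives
\[
 \tfrac12\sqrt{ks}\le\norm{x^*\calE}_2=\norm{(Bx)^*W}_2\le\sqrt q\sum_\ell\abs{(Bu)_\ell}^2\omega_\ell\le\sqrt q\,N(\omega).
\]
Hence $\min_WQ(W)\ge ksL/4$. By Theorem~\ref{th:converse}, the term $ksL$ in Proposition~\ref{prop:uniform} cannot be improved, and any better guarantee has to depend on the signal.
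\end{rem}

\subsection{Outline of the proof}
We begin with a dual certificate condition. It is a variant of \cite[Lemma 2.3]{Flinth} and of (Foucart and Rauhut 2013 \cite[Theorem 4.33]{FR}) in which some columns of the certificate may be too long. For $\upsilon\in\C^q$ and $\theta\in(0,1)$, their excess is
\[
 \eta_\theta(\upsilon)=\Big(\sum_{j\notin S}\big(\norm{\calA_j^*\upsilon}_2-\theta\big)_+^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:det}
Suppose that $K,\lambda>0$ satisfy
\begin{equation}\label{eq:lower}
 \norm\calH_F\le K\big(\norm{\calA(\calH)}_2+\lambda\norm{\calH_{S^c}}_{1,2}\big)\quad\text{for all }\calH,
\end{equation}
and that $\calA_S^*\upsilon=\calE$ and $2K\lambda\,\eta_\theta(\upsilon)\le1-\theta$. If $\norm{\calA(\calZ_0)-y}_2\le\sigma$, every solution of $\calP^\sigma_{1,2}$ obeys
\[
 \norm{\calZ^*-\calZ_0}_F\le4K\sigma+\frac{4K\lambda}{1-\theta}\big(\norm{(\calZ_0)_{S^c}}_{1,2}+\norm\upsilon_2\,\sigma\big).
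\]
\end{lem}

The next lemma shows where the two terms of $Q(W)$ come from.

\begin{lem}\label{lem:off}
Let $\upsilon$ be fixed, with $\sqrt\nu\,\norm\upsilon_2+\sqrt L\,N(\upsilon)\le\theta$. Then, with probability at least $1-\epsilon$,
\[
 \eta_\theta(\upsilon)\le N(\upsilon)\big(\sqrt s+\sqrt{\log(1/\epsilon)}\big).
\]
\end{lem}

To establish \eqref{eq:lower} without a logarithmic loss, we compare $\calA_J$ with a small i.i.d.\ matrix instead of using a matrix Bernstein inequality.

\begin{lem}\label{lem:lower}
There is a universal $c_0>0$ with the following property. Suppose that (i) $\nu s\le c_0$, or that (ii) the frames are equal-norm and $\nu s\le1-\delta$ for some $\delta>0$. Then \eqref{eq:lower} holds with $\lambda=\sqrt{\nu L}$, except with probability $Kke^{-1/(K\nu)}$. Here $K\ge1$ is universal in case (i) and depends only on $\delta$ in case (ii).
\end{lem}

The main task is to solve $\calA_S^*\upsilon=\calE$ while keeping $N(\upsilon)$ small. For the least squares solution used in \cite{LS,Flinth,XWT1}, the readily available bound $N(\upsilon)\le\sqrt\nu\norm\upsilon_2$ leads back to $ksL$ measurements. We give two other constructions. Both use only $(a_j)_{j\in S}$ and auxiliary randomness, so Lemma~\ref{lem:off} applies to them conditionally.

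\begin{lem}\label{lem:cert}
Under (d), there is a random vector $\upsilon$, independent of $(a_j)_{j\notin S}$, such that with probability at least $1-\epsilon/2$,
\[
 \calA_S^*\upsilon=\calE,\qquad\norm\upsilon_2\le C\norm W_F,\qquad N(\upsilon)\le CN(\omega).
\]
The constant $C$ does not depend on $C_0$.
\end{lem}

\begin{lem}\label{lem:sharpcert}
In the setting of Theorem~\ref{th:sharp}(i), suppose that $q^{-1}\sum_is_ik_i$ converges. Then there is a random vector $\upsilon$, independent of $(a_j)_{j\notin S}$, such that $\calA_S^*\upsilon=\calE$ with probability tending to $1$, and
\[
 \nu\norm\upsilon_2^2\le(1+\delta)^{-1}+o_{\PP}(1),\qquad LN(\upsilon)^2=o_{\PP}(1).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assumption (d) says that $\nu\norm W_F^2+LN(\omega)^2+\nu\log(2rk/\epsilon)\le1/C_0$. In particular $\nu s\le1/C_0$. For large $C_0$, Lemma~\ref{lem:lower}(i) gives \eqref{eq:lower} with $\lambda=\sqrt{\nu L}$, except with probability $\epsilon/4$. On the event of Lemma~\ref{lem:cert}, the hypothesis of Lemma~\ref{lem:off} holds with $\theta=\frac12$. Outside a further event of probability $\epsilon/4$, we thus have
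\[
 \lambda^2\eta_{1/2}(\upsilon)^2\le C\,LN(\omega)^2\cdot\nu\big(s+\log(4/\epsilon)\big)\le C/C_0^2 .
\]
For large $C_0$, Lemma~\ref{lem:det} applies and gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
By passing to subsequences we may assume that $q^{-1}\sum_is_ik_i$ converges. Since $\nu s=ks/q\le(1+\delta)^{-1}$, Lemma~\ref{lem:lower}(ii) gives \eqref{eq:lower} except with probability $Kke^{-s/K}\to0$. Fix $\theta$ with $(1+\delta)^{-1/2}<\theta<1$ and take $\upsilon$ from Lemma~\ref{lem:sharpcert}. Lemma~\ref{lem:off} with $\epsilon=e^{-s}$ shows that, with probability tending to $1$,
\[
 \lambda\,\eta_\theta(\upsilon)\le2\sqrt{\nu s}\,\sqrt L\,N(\upsilon)=o_{\PP}(1).
\]
Lemma~\ref{lem:det} with $\sigma=0$ finishes the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}
All complex Gaussian vectors below are centered and circularly symmetric. We use Gaussian concentration in the following form: if $F$ is real and $\tau$-Lipschitz and $g$ is a standard complex Gaussian vector, then $\PP(F(g)>\E F(g)+u)\le e^{-u^2/\tau^2}$. By Markov's inequality, a random variable exceeds $e$ times its $L^p$-norm with probability at most $e^{-p}$. For a random matrix, $\norm\cdot_{L^p}$ is the $L^p$-norm of its operator norm.

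\subsection{Lemmas \ref{lem:det} and \ref{lem:off}}
\begin{proof}[Proof of Lemma~\ref{lem:det}]
Put $\calH=\calZ^*-\calZ_0$ and $\Delta=\norm{(\calZ_0)_{S^c}}_{1,2}$. Then $\norm{\calA(\calH)}_2\le2\sigma$. By minimality of $\calZ^*$,
\[
 \norm{(\calZ_0)_S}_{1,2}+\Delta\ge\norm{\calZ_0+\calH}_{1,2}\ge\norm{(\calZ_0)_S}_{1,2}+\mathrm{Re}\langle\calE,\calH_S\rangle+\norm{\calH_{S^c}}_{1,2}-\Delta .
\]
Since $\langle\calE,\calH_S\rangle=\langle\upsilon,\calA(\calH)\rangle-\sum_{j\notin S}\langle\calA_j^*\upsilon,\calH(j)\rangle$, we also have
\[
 \abs{\langle\calE,\calH_S\rangle}\le2\sigma\norm\upsilon_2+\theta\norm{\calH_{S^c}}_{1,2}+\eta_\theta(\upsilon)\norm\calH_F .
\]
Together these give $(1-\theta)\norm{\calH_{S^c}}_{1,2}\le2\Delta+2\sigma\norm\upsilon_2+\eta_\theta(\upsilon)\norm\calH_F$. Inserting this into \eqref{eq:lower} yields
\[
 \norm\calH_F\le2K\sigma+\frac{2K\lambda}{1-\theta}\big(\Delta+\sigma\norm\upsilon_2\big)+\frac12\norm\calH_F .\qedhere
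\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:off}]
Write $N=N(\upsilon)$, which we may assume to be positive. The vector $\calA_j^*\upsilon=B_j^*D_\upsilon\bar a_j$ is an $N$-Lipschitz function of $a_j$, and $\E\norm{\calA_j^*\upsilon}_2^2\le\nu\norm\upsilon_2^2$. Hence
\[
 \PP\big(\norm{\calA_j^*\upsilon}_2>\theta+u\big)\le e^{-L-u^2/N^2}\qquad(u\ge0).
\]
Integrating against $2u\,du$ and summing over $j$ gives $\E\eta_\theta(\upsilon)^2\le nN^2e^{-L}\le sN^2$. Moreover, $\eta_\theta(\upsilon)$ is the distance from $\calA_{S^c}^*\upsilon$ to a product of balls, so it is an $N$-Lipschitz function of $(a_j)_{j\notin S}$. Gaussian concentration gives the claim.
\end{proof}

\subsection{A Comparison Tool from Random Matrix Theory}
The method of this subsection is that of (Haagerup and Thorbj\o rnsen 1999 \cite{HT}), who dominate Gaussian matrices with operator coefficients by Wishart matrices. The bound on a single pairing is of the type used there and in (Buchholz 2001 \cite{Buch}). Related comparisons for independent entries appear in (Bandeira and van Handel 2016 \cite{BvH}; Brailovskaya and van Handel 2024 \cite{BrvH}). Our frames vary with the column, so we give the full argument.

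Let $A=\calA_J$ with $\abs J=d$. Until the end of Corollary~\ref{cor:moments}, we use (b) only through $\norm{B_j}\le1$. In particular, some rows of the $B_j$ may be replaced by zero.

Regard $(A^*A)^p$ or $(AA^*)^p$ as a word with $2p$ letters, and let $\calF$ be a family of pairs of neighbouring positions. For a set $\calM\subseteq\calF$ of disjoint pairs, let $w_\calM(A)$ be the product obtained by replacing each pair in $\calM$ by its expectation, $\E A^*A$ or $\E AA^*$. Summing over all such sets, put
\[
 P_\calF(A)=\sum_\calM(-1)^{\abs\calM}w_\calM(A).
\]

\begin{theo}\label{th:compare}
Let $m=\lfloor1/\nu\rfloor$ and $d'\ge d$. Let $X\in\C^{m,d'}$ have independent complex Gaussian entries of variance $1/m$. Then $\abs{\E\tr P_\calF(A)}\le k\,\E\tr P_\calF(X)$.
\end{theo}

\begin{proof}
The $(j_0,j_p)$ block of $(A^*A)^p$ is
\[
 \sum_{\ell_1,\dots,\ell_p}\ \sum_{j_1,\dots,j_{p-1}}\ \prod_{t=1}^p\bar a_{\ell_tj_{t-1}}a_{\ell_tj_t}R_t(\ell_t),\qquad R_t(\ell)=b_{\ell j_{t-1}}b_{\ell j_t}^* .
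\]
Wick's formula gives $\E(A^*A)^p=\sum_\pi V_\pi$, where the permutation $\pi$ of $[p]$ pairs the $t$th letter $A$ with the $\pi(t)$th letter $A^*$. The blocks of $V_\pi$ are the sums of $R_1(\ell_1)\cdots R_p(\ell_p)$ over the indices with $\ell_t=\ell_{\pi(t)}$ and $j_t=j_{\pi(t)-1}$ for all $t$. The latter relations identify the multisets $\{j_1,\dots,j_p\}$ and $\{j_0,\dots,j_{p-1}\}$, so $j_0=j_p$. Thus $V_\pi$ is block diagonal, $\ell$ is constant on the cycles of $\pi$, and $j$ is constant on the cycles of $\pi':t\mapsto\pi(t)-1\bmod p$.

Let $\#$ denote the number of cycles. We claim that for fixed $j_0,\dots,j_p$,
\begin{equation}\label{eq:pairing}
 \Big\lVert\sum_{\ell=\ell\circ\pi}R_1(\ell_1)\cdots R_p(\ell_p)\Big\rVert\le\nu^{p-\#\pi}.
\end{equation}
To each cycle of length at least two, attach an auxiliary tensor factor $\C^q$, present between the smallest and the largest element of the cycle. Associate with $t$ the operator
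\[
 \sum_\ell R_t(\ell),\qquad\sum_\ell R_t(\ell)\otimes e_\ell^*,\qquad\sum_\ell R_t(\ell)\otimes e_\ell e_\ell^*,\qquad\text{or}\qquad\sum_\ell R_t(\ell)\otimes e_\ell,
\]
according as $t$ is a fixed point or the smallest, an intermediate, or the largest element of its cycle. Let it act as the identity on the other auxiliary factors present. The product of these $p$ operators is the sum in \eqref{eq:pairing}. Now $\sum_\ell R_t(\ell)=B_{j_{t-1}}^*B_{j_t}$ and $\norm{R_t(\ell)}\le\nu$, while $\sum_\ell R_t(\ell)R_t(\ell)^*$ and $\sum_\ell R_t(\ell)^*R_t(\ell)$ are both $\preceq\nu\id$. The four types therefore have norms at most $1$, $\sqrt\nu$, $\nu$ and $\sqrt\nu$. A cycle of length $h$ contributes $\nu^{h-1}$, which proves \eqref{eq:pairing}.

Counting the choices of $j$, we obtain
\begin{equation}\label{eq:Vpi}
 \norm{V_\pi}\le\nu^{p-\#\pi}d^{\#\pi'-1},\qquad\abs{\tr V_\pi}\le k\,m^{\#\pi-p}(d')^{\#\pi'}=k\tr V_\pi(X).
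\end{equation}
Passing to $w_\calM$ restricts the Wick sum to the pairings that contain $\calM$. By inclusion--exclusion, $\E\tr P_\calF(A)$ is the sum of $\tr V_\pi$ over the pairings that contain no pair from $\calF$. The same is true for $X$, and for the word $(AA^*)^p$ by cyclicity of the trace. The theorem now follows from \eqref{eq:Vpi}.
\end{proof}

\begin{cor}\label{cor:moments}
We have
\begin{align}
 \norm{A^*A-\E A^*A}_{L^p}&\le C(\sqrt{\nu p}+\nu p)&&\text{for }p\ge d+\log k,\label{eq:AstarA}\\
 \norm{AA^*-\E AA^*}_{L^p}&\le C\nu(\sqrt{dp}+p)&&\text{for }p\ge1/\nu+\log k.\label{eq:AAstar}
\end{align}
If $v\in\C^q$ is Gaussian with covariance $\preceq\tau^2\id$, and $1+\log(rk)\le p\le1/\nu$, then
\begin{equation}\label{eq:Ngauss}
 \norm{N(v)}_{L^p}\le C\tau .
\end{equation}
\end{cor}

\begin{proof}
For the first two bounds we may round $p$ up to an even integer. If $\calF$ consists of the $p$ factors $A^*A$, then $P_\calF(A)=(A^*A-\E A^*A)^p$. Theorem~\ref{th:compare} with $d'=d$ gives
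\[
 \norm{A^*A-\E A^*A}_{L^p}\le(kd)^{1/p}\norm{X^*X-\id}_{L^p}.
\]
In the same way, $\norm{AA^*-\E AA^*}_{L^p}\le(km)^{1/p}\norm{XX^*-\E XX^*}_{L^p}$. The prefactors are at most $e$. A standard Gaussian matrix $G\in\C^{m,d}$ satisfies $\norm{G^*G-m\id}_{L^p}\le C(\sqrt{mp}+p)$ for $p\ge d$; this is (Vershynin 2018 \cite[Theorem 4.6.1]{Ver}) applied to $[\mathrm{Re}\,G,\mathrm{Im}\,G]$. Using it for $\sqrt mX$ and $\sqrt mX^*$, together with $1/m\le2\nu$, gives \eqref{eq:AstarA} and \eqref{eq:AAstar}.

For a standard Gaussian $g$, apply \eqref{eq:AstarA} with $d=1$ to each $D_gB^i$. This gives $\norm{N(g)^2}_{L^p}\le1+Cr^{1/p}\le C$. Since $\tau g$ is distributed as $v$ plus an independent centered vector, Jensen's inequality gives \eqref{eq:Ngauss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Apply \eqref{eq:AstarA} with $p=2sL+\log(k/\epsilon)$ to each of the at most $e^{2sL}$ sets $J$ of size $\min(2s,n)$. With probability at least $1-\epsilon$, all of them satisfy $\norm{\calA_J^*\calA_J-\id}\le\frac12$. So the group restricted isometry constant of order $2s$ is at most $\frac12$. Any bound below $4/\sqrt{41}$ on this constant implies the stated error estimate. This is proved for complex vectors and arbitrary group sizes in \cite[Section III]{KBM}, following Gao and Ma, and goes back to (Eldar and Mishali 2009 \cite{EM}).
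\end{proof}

For Theorem~\ref{th:sharp} we also need limiting spectral quantities. The next lemma is an instance of the intrinsic freeness phenomenon of (Bandeira, Boedihardjo and van Handel 2023 \cite{BBvH}); here it follows from \eqref{eq:pairing}.

Let $\rho_\alpha$ be the Marchenko--Pastur law with mean $1$ and ratio $\alpha\ge0$, where $\rho_0$ is the point mass at $1$. For $\alpha<1$ it is supported on $[(1-\sqrt\alpha)^2,(1+\sqrt\alpha)^2]$, and $\int x^{-1}d\rho_\alpha=(1-\alpha)^{-1}$. For $\alpha\ge1$ this integral is infinite. We also recall from (Nica and Speicher 2006 \cite{NS}) that $\#\pi+\#\pi'\le p+1$, with equality exactly for the non-crossing pairings, and that $\int x^pd\rho_\alpha$ is the sum of $\alpha^{p-\#\pi}$ over these.

\begin{lem}\label{lem:MP}
Consider a sequence of instances with equal-norm frames, $s\to\infty$, $\log k=o(s)$, $\nu s=O(1)$ and $q^{-1}\sum_is_ik_i\to\alpha$. For every continuous $f:[0,\infty)\to\R$ we have, in probability,
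\[
 \frac1s\langle\calE,f(\calA_S^*\calA_S)\calE\rangle\to\int f\,d\rho_\alpha,\qquad
 \max_{\ell}\Big\lvert f(\calA_S\calA_S^*)_{\ell\ell}-(1-\alpha)f(0)-\alpha\int f\,d\rho_\alpha\Big\rvert\to0 .
\]
\end{lem}

\begin{proof}
Put $A=\calA_S$ and $\alpha_S=q^{-1}\sum_is_ik_i$, so that $\E A^*A=\id$ and $\E AA^*=\alpha_S\id$. By \eqref{eq:AstarA} with $p=s+\log k$, every fixed moment of $\norm A$ is bounded, and $\PP(\norm A>M)\to0$ for some constant $M$. By polynomial approximation it suffices to treat $f(x)=x^p$ for fixed $p\ge1$.

We first compute expectations. A non-crossing pairing can be evaluated by repeatedly removing a pair of neighbours. Each removal produces a factor $1$ or $\alpha_S$, and the first kind occurs once for each cycle of $\pi$. Hence $V_\pi=\alpha_S^{p-\#\pi}\id$. For a crossing pairing, \eqref{eq:Vpi} gives $\norm{V_\pi}\le(\nu s)^{p-\#\pi}/s\to0$. Thus $\norm{\E(A^*A)^p-(\int x^pd\rho_\alpha)\id}\to0$.

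The entry $((AA^*)^p)_{\ell\ell}$ has the same expansion as $\tr(A^*A)^p$, but with $\ell_1=\ell$ held fixed. A non-crossing pairing now contributes $\alpha_S^{p+1-\#\pi}$. For a general pairing, repeat the proof of \eqref{eq:pairing}, using the single matrix $R_t(\ell)$, of norm at most $\nu$, at each $t$ in the cycle of $1$. The product has rank at most one and norm at most $\nu^{p+1-\#\pi}$. A crossing pairing therefore contributes at most $\nu^{p+1-\#\pi}s^{\#\pi'}=O(1/s)$. So $\E((AA^*)^p)_{\ell\ell}\to\alpha\int x^pd\rho_\alpha$, uniformly in $\ell$.

Finally, $(a_{\ell j})\mapsto A$ is $\sqrt\nu$-Lipschitz into the Frobenius norm. The $q+1$ quantities in the statement are thus $O(\sqrt\nu)$-Lipschitz on $\{\norm A\le M\}$. Extend them to uniformly bounded functions with the same Lipschitz constant. By the moment bounds, this changes their means by $o(1)$, uniformly in $\ell$. Gaussian concentration and a union bound finish the proof, since $\nu\log q=\nu\log k+\nu\log(1/\nu)\to0$.
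\end{proof}

\subsection{Bounding the Parameters $K$ and $\lambda$}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
\emph{Step 1: one set of columns.} Let $\abs J=d$, with $\nu d\le2c_0$ in case (i) and $\nu d\le1-\delta/2$ in case (ii). We claim that
\begin{equation}\label{eq:sing}
 \PP\big(\gamma^2\id\preceq\calA_J^*\calA_J\preceq\gamma^{-2}\id\big)\ge1-\gamma^{-1}ke^{-\gamma/\nu},
\end{equation}
where $\gamma\in(0,1)$ is universal in case (i) and depends only on $\delta$ in case (ii).

In case (i) we take $\gamma\le c_0$, so the claim is void unless $\log k\le c_0/\nu$. It then follows from \eqref{eq:AstarA} with $p=3c_0/\nu$, provided $c_0$ is small.

In case (ii) we use Chebyshev-type polynomials, as in \cite{HT}. Put $A=\calA_J$, so that $\E A^*A=\id$ and $\E AA^*=\alpha\id$ for some $\alpha\le1$. Let $\calF$ consist of all neighbouring pairs of the word $(A^*A)^h$. Then $P_\calF(A)=U_h^\alpha(A^*A)$, where $U_h^\alpha(y^2)$ is the matching polynomial of a path on $2h$ vertices with edge weights $1,\alpha,1,\dots,\alpha,1$. Expanding at the end of the path gives
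\[
 U_0^\alpha=1,\qquad U_1^\alpha(x)=x-1,\qquad U_{h+1}^\alpha(x)=(x-1-\alpha)U_h^\alpha(x)-\alpha U_{h-1}^\alpha(x).
\]
By induction, $U_h^\alpha$ is monic, $U_h^\alpha(0)=(-1)^h$, and
\[
 U_h^\alpha(1+\alpha+2\sqrt\alpha\cos\varphi)=\alpha^{h/2}\,\frac{\sin(h+1)\varphi+\sqrt\alpha\sin h\varphi}{\sin\varphi}.
\]
Hence $\abs{U_h^\alpha}\le(2h+1)\alpha^{h/2}$ on $[(1-\sqrt\alpha)^2,(1+\sqrt\alpha)^2]$. Fix $h$ with $(2h+1)(1-\delta/4)^{h/2}\le\frac1{16}$.

We may assume that $m=\lfloor1/\nu\rfloor$ is large in terms of $\delta$, since otherwise \eqref{eq:sing} is void for small $\gamma$. Then $d\le d':=\lfloor(1-\delta/4)m\rfloor$. Take $X$ as in Theorem~\ref{th:compare} and put $\alpha'=d'/m$. Let $z$ be the largest distance from a singular value of $X$ to $[1-\sqrt{\alpha'},1+\sqrt{\alpha'}]$. The Bai--Yin theorem (Bai and Silverstein 2010 \cite[Theorem 5.11]{BS}) says that $z\to0$ in probability as $m\to\infty$. By Gaussian concentration, $\norm z_{L^p}\le o(1)+C\sqrt{p/m}$, where the $o(1)$ does not depend on $p$. Moreover,
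\[
 \norm{U_h^{\alpha'}(X^*X)}\le\tfrac1{16}+C_h(z+z^{2h}).
\]
So there is $\gamma_1=\gamma_1(\delta)>0$ such that $\norm{U_h^{\alpha'}(X^*X)}_{L^p}\le\frac18$, where $p$ is the largest even integer not exceeding $\gamma_1m$.

Apply Theorem~\ref{th:compare} to the word $((A^*A)^h)^p$, with $\calF$ the family of neighbouring pairs inside each of the $p$ factors. This gives $\E\norm{U_h^\alpha(A^*A)}^p\le km8^{-p}$. Hence $\norm{U_h^\alpha(A^*A)}\le\frac12$ except with probability $km4^{-p}$. The polynomial $U_h^\alpha$ is monic, has constant term $\pm1$, and has coefficients bounded in terms of $h$. The points $x\ge0$ with $\abs{U_h^\alpha(x)}\le\frac12$ are therefore bounded away from $0$ and $\infty$ in terms of $h$. This proves \eqref{eq:sing}.

\emph{Step 2: all tuples.} Choose $c_1\in(0,1/e)$ with $c_1\log(e/c_1)\le\gamma/2$, and with $c_1\le c_0$ in case (i) and $c_1\le\delta/2$ in case (ii).

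Suppose first that $\nu L\le c_1$. Put $t=\lfloor c_1/(\nu L)\rfloor$ and $t'=\min(t,n-s)$. Since $s\le1/\nu$ and $\nu t'\le c_1$, the number of subsets of $S^c$ of size $t'$ is at most
\[
 \exp\big(t'L+t'\log(s/t')\big)\le\exp\big(\nu^{-1}c_1\log(e/c_1)\big)\le e^{\gamma/(2\nu)} ,
\]
where the first expression is read as $1$ if $t'=0$. Except with probability $\gamma^{-1}ke^{-\gamma/(2\nu)}$, the bounds in \eqref{eq:sing} thus hold for all $J\subseteq S\cup T$ with $\abs T\le t$. Given $\calH$, order $S^c$ by decreasing column norm and cut it into consecutive sets $T_1,T_2,\dots$ of size $t$, the last possibly smaller. Then
\[
 \sum_{u\ge2}\norm{\calH_{T_u}}_F\le\frac{\norm{\calH_{S^c}}_{1,2}}{\sqrt t},\qquad
 \gamma\norm{\calH_{S\cup T_1}}_F\le\norm{\calA(\calH)}_2+\gamma^{-1}\sum_{u\ge2}\norm{\calH_{T_u}}_F .
\]
As $t\ge c_1/(2\nu L)$, this proves \eqref{eq:lower}.

Now suppose that $\nu L>c_1$. We may assume $\nu\log k\le1$, since the lemma is void otherwise. Also $\nu\log n\le\nu L+\nu s\le\nu L+1$. Apply \eqref{eq:AstarA} with $d=1$ and $p=1/\nu+\log(nk)$. Except with probability $e^{-1/\nu}$, it gives $\max_j\norm{\calA_j}^2\le C(1+\nu L)\le C\lambda^2/c_1$. On the event in \eqref{eq:sing} for $J=S$,
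\[
 \gamma\norm{\calH_S}_F\le\norm{\calA(\calH)}_2+\max_j\norm{\calA_j}\,\norm{\calH_{S^c}}_{1,2}.
\]
Together with $\norm{\calH_{S^c}}_F\le\norm{\calH_{S^c}}_{1,2}\le c_1^{-1/2}\lambda\norm{\calH_{S^c}}_{1,2}$, this proves \eqref{eq:lower}.
\end{proof}

\subsection{The Dual Certificates}
In the first construction, a random half of the measurements produces $\calE$ on average, and the two resulting errors are removed exactly. Correcting an error with fresh measurements is the idea behind the golfing scheme (Gross 2011 \cite{Gross}). Here one correction suffices for each error, so no logarithmic factor is lost.

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Put $p=s+\log(10rk/\epsilon)$. By (d), $\nu p\le C/C_0$. Define
\[
 \xi_\ell=\calA_S^*e_\ell=(\bar a_{\ell j}b_{\ell j})_{j\in S},\qquad
 u_\ell=\frac2{\sqrt\pi}\,\omega_\ell\,\sgn\Big(\sum_{j\in S}w_{\ell j}a_{\ell j}\Big),\qquad
 m_\ell=(w_{\ell j}b_{\ell j})_{j\in S},
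\]
where $\sgn z=z/\abs z$ and $\sgn0=0$. If $\omega_\ell\ne0$, then $g=\omega_\ell^{-1}\sum_jw_{\ell j}a_{\ell j}$ is a standard Gaussian, with $\E(\bar a_{\ell j}\mid g)=\bar g\,w_{\ell j}/\omega_\ell$ and $\E\abs g=\sqrt\pi/2$. Hence $\E u_\ell\xi_\ell=m_\ell$ for all $\ell$. Also $\sum_\ell m_\ell=\calE$.

Let $\varepsilon_\ell$ be independent random signs and $I=\{\ell:\varepsilon_\ell=1\}$. Let $u_I$ agree with $u$ on $I$ and vanish elsewhere. Then
\[
 \calA_S^*(2u_I)=\calE+R_1+R_2,\qquad R_1=2\sum_{\ell\in I}(u_\ell\xi_\ell-m_\ell),\qquad R_2=\sum_\ell\varepsilon_\ell m_\ell .
\]
Let $F_1$ be $\calA_S$ with the rows in $I$ replaced by zero, and let $F_2=\calA_S$. For $h=1,2$, put $T_h=F_h(F_h^*F_h)^{-1}$ if $F_h^*F_h\succeq\frac19\id$, and $T_h=0$ otherwise. We always have $\norm{T_h}\le3$, and in the first case $\calA_S^*T_h=\id$. The certificate is
\[
 \upsilon=2u_I-T_1R_1-T_2R_2 .
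\]

\emph{The equation and the Euclidean norm.} The matrix Chernoff bound (Tropp 2012 \cite[Theorem 1.1]{Tropp}) gives $\sum_{\ell\notin I}b^i_\ell(b^i_\ell)^*\succeq\frac14\id$ for all $i$, except with probability $rke^{-1/(16\nu)}\le\epsilon/10$. By \eqref{eq:AstarA}, conditionally on the signs, each $F_h^*F_h$ is within $\frac18$ of its mean, except with probability $e^{-p}\le\epsilon/10$. Outside these three events, $F_h^*F_h\succeq\frac18\id$ for $h=1,2$ and $\norm{\calA_S}\le2$. In particular $\calA_S^*\upsilon=\calE$. Since $\norm{B_j}\le1$, we have $\norm{\sum_\ell t_\ell m_\ell}_F\le\norm t_\infty\norm W_F$ for all $t\in\C^q$. Hence $\norm{u_I}_2$, $\norm{R_1}_F$ and $\norm{R_2}_F$ are all at most $C\norm W_F$, and so is $\norm\upsilon_2$.

\emph{The seminorm.} Since $\abs{u_\ell}\le2\omega_\ell$, we have $N(u_I)\le2N(\omega)$. Next, let $T$ be a fixed operator with $\norm T\le3$, let $I'\subseteq[q]$ be fixed, and let $\varepsilon'_\ell$ be new independent signs. We claim that
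\begin{equation}\label{eq:contraction}
 \Big\lVert N\Big(T\sum_{\ell\in I'}\varepsilon'_\ell u_\ell\xi_\ell\Big)\Big\rVert_{L^p}
 \le4\Big\lVert N\Big(T\sum_{\ell\in I'}\varepsilon'_\ell\omega_\ell\xi_\ell\Big)\Big\rVert_{L^p}\le CN(\omega).
\end{equation}
The first inequality is the contraction principle, applied conditionally on $(\xi_\ell)$ to the real and imaginary parts of the $u_\ell$. For the second, note that $\sum_{\ell\in I'}\varepsilon'_\ell\omega_\ell\xi_\ell$ is Gaussian. Its covariance is block diagonal, with blocks $\sum_{\ell\in I'}\omega_\ell^2b_{\ell j}b_{\ell j}^*\preceq N(\omega)^2\id$. So \eqref{eq:Ngauss} applies with $\tau=3N(\omega)$.

Condition on the signs and on the rows outside $I$. Then $T_1$ is fixed and $R_1$ is a sum of independent centered terms. Symmetrization and \eqref{eq:contraction} give $\norm{N(T_1R_1)}_{L^p}\le CN(\omega)$.

Condition instead on $\calA_S$. Then $T_2$ is fixed and the signs remain independent. Write $m_\ell$ as the mean of an independent copy of $u_\ell\xi_\ell$. Jensen's inequality and \eqref{eq:contraction} give $\norm{N(T_2R_2)}_{L^p}\le CN(\omega)$.

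Thus $N(\upsilon)\le CN(\omega)$ outside two more events, each of probability at most $\epsilon/10$.
\end{proof}

Splitting the measurements costs a constant factor. For the sharp threshold we instead resample one Gaussian coordinate in each row. The main part of the certificate is then conditionally Gaussian.

\begin{proof}[Proof of Lemma~\ref{lem:sharpcert}]
Let $\alpha=\lim q^{-1}\sum_is_ik_i<1$, and let $W$ be the canonical representation. Write $w_{\ell j}=\omega_\ell\phi_{\ell j}$ with unit vectors $(\phi_{\ell j})_{j\in S}$, and put $\psi_\ell=(\phi_{\ell j}b_{\ell j})_{j\in S}$. Since $q\ge ks$,
\[
 \sum_\ell\omega_\ell\psi_\ell=\calE,\qquad\norm{\psi_\ell}_F^2\le\nu\le\frac1s,\qquad\norm\omega_2^2=s,\qquad\norm\omega_\infty^2\le\frac{\mu_0^2}k .
\]
Let $g'\in\C^q$ be an independent standard Gaussian vector, and set
\[
 g_\ell=\sum_{j\in S}\phi_{\ell j}a_{\ell j},\qquad a'_{\ell j}=a_{\ell j}+\bar\phi_{\ell j}(g'_\ell-g_\ell)\quad(j\in S).
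\]
In each row, one orthonormal coordinate has been replaced by an independent copy. Hence $(a'_{\ell j})$ is standard Gaussian, and $g$ is a standard Gaussian vector independent of $(a',g')$. Let $A'$ be defined like $\calA_S$, with $a'$ in place of $a$. Then
\begin{equation}\label{eq:resample}
 \calA_S^*u=A'^*u+\sum_\ell(\bar g_\ell-\bar g'_\ell)u_\ell\psi_\ell\qquad\text{for all }u\in\C^q .
\end{equation}

By Lemma~\ref{lem:lower}(ii), applied to tuples supported on $S$, both $\calA_S^*\calA_S$ and $A'^*A'$ are $\succeq K^{-2}\id$ with probability tending to $1$. Enlarge $K$ so that $K^{-1}\le1-\sqrt\alpha$. On this event, the orthogonal projection $P$ onto $\ker A'^*$ equals $f(A'A'^*)$ with $f(x)=(1-K^2x)_+$. Since $\int f\,d\rho_\alpha=0$, Lemma~\ref{lem:MP} gives $\max_\ell\abs{P_{\ell\ell}-(1-\alpha)}=o_\PP(1)$. We work on the event that, in addition, all $P_{\ell\ell}\ge(1-\alpha)/2$, and put $\upsilon=0$ elsewhere. Define
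\[
 \Lambda=\diag(\omega_\ell/P_{\ell\ell}),\qquad M=P\Lambda,\qquad u=Mg .
\]
Then $A'^*u=0$ and $M_{\ell\ell}=\omega_\ell$. Moreover,
\[
 \norm M^2=O(\mu_0^2/k)=o(1/L),\qquad\norm M_F^2=\sum_\ell\frac{\omega_\ell^2}{P_{\ell\ell}}=(1+o_\PP(1))\frac s{1-\alpha}.
\]

Condition on $(a',g')$, which fixes $M$. The variable $\norm u_2^2$ has mean $\norm M_F^2$ and variance at most $\norm M^2\norm M_F^2$. Since $\nu s+\alpha\le(1+\delta)^{-1}+o(1)$, it follows that
\[
 \nu\norm u_2^2=\frac{\nu s}{1-\alpha}+o_\PP(1)\le\frac1{1+\delta}+o_\PP(1).
\]
By \eqref{eq:Ngauss} with $\tau=\norm M$ and $p=1+\log(rk)$, we also have $LN(u)^2=o_\PP(1)$.

It remains to correct the residual. By \eqref{eq:resample},
\[
 R:=\calA_S^*u-\calE=\sum_{\ell,\ell'}\big(\bar g_\ell g_{\ell'}-\mathbf 1_{\ell=\ell'}\big)M_{\ell\ell'}\psi_\ell-\Psi Mg,
\]
where $\Psi$ is the matrix with columns $\bar g'_\ell\psi_\ell$. The variables $\bar g_\ell g_{\ell'}-\mathbf 1_{\ell=\ell'}$ are orthonormal in $L^2$. So the first term has conditional second moment at most $\nu\norm M_F^2=O(1)$. The second has conditional second moment
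\[
 \norm{\Psi M}_F^2\le\nu\norm{g'}_2^2\norm M^2=O_\PP(\mu_0^2).
\]
Put $\upsilon=u-\calA_S(\calA_S^*\calA_S)^{-1}R$. Then $\calA_S^*\upsilon=\calE$, and
\[
 LN(\upsilon-u)^2\le L\nu\norm{\upsilon-u}_2^2\le K^2L\norm R_F^2/s=O_\PP(\mu_0^2L/s)=o_\PP(1).
\]
Both estimates for $u$ therefore pass to $\upsilon$.
\end{proof}

\subsection{The Lower Bounds}
If $\calZ_0$ is supported on $S$ and solves $\calP_{1,2}$, then the subdifferential of $\norm\cdot_{1,2}$ at $\calZ_0$ meets the range of $\calA^*$. That is, there is $\upsilon\in\C^q$ with
\begin{equation}\label{eq:KKT}
 \calA_S^*\upsilon=\calE,\qquad\norm{\calA_j^*\upsilon}_2\le1\quad\text{for all }j\in[n].
\end{equation}
We take the solution of least norm, which is a measurable function of $\calA$. Averaging it against the dictionary will produce a representation. To bound the cost of that representation, we need a weighted form of the quotient property of Gaussian matrices (Wojtaszczyk 2010 \cite{Woj}).

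\begin{lem}\label{lem:quotient}
Let $a_1,\dots,a_m\in\C^q$ be independent standard Gaussian vectors, $D\in\C^{q,q}$ and $t\in[m]$. There is a random variable $\zeta\ge0$ with $\E\zeta^2\le C\norm D_F^2$ such that
\[
 c\sqrt{\log(em/t)}\,\norm{Dv}_2\le\max_{j\in[m]}\abs{a_j^*Dv}+\frac\zeta{\sqrt t}\norm v_2\qquad\text{for all }v\in\C^q .
\]
\end{lem}

\begin{proof}
Identify $\C^q$ with $\R^{2q}$. Then $Gz=(\sqrt2\,\mathrm{Re}\,a_j^*z)_{j\in[m]}$ defines a real standard Gaussian matrix $G$. For $x\in\R^m$, let $F(x)$ be $t^{-1/2}$ times the sum of the $t$ largest $\abs{x_j}$. This is a norm, with $F(x)\le\norm x_2$ and $F(x)\le\sqrt t\norm x_\infty$. Taking maxima over $t$ disjoint groups of $\lfloor m/t\rfloor$ coordinates shows that $\E F(Gz)\ge c\sqrt{t\log(em/t)}\norm z_2$. So the inequality holds with
\[
 \zeta=\sup_{\norm v_2\le1}\abs{F(GDv)-\E F(GDv)}.
\]
Schechtman's deviation inequality \cite[Theorem 11.1.5]{Ver} states that, for a norm $F\le\norm\cdot_2$ and a bounded set $T$,
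\[
 \E\sup_{z\in T}\abs{F(Gz)-\E F(Gz)}\le C\,\E\sup_{z\in T}\abs{\langle g,z\rangle},
\]
with $g$ a real standard Gaussian vector. It gives $\E\zeta\le C\norm D_F$. Since $\zeta$ is a $\norm D$-Lipschitz function of $G$, its variance is at most $\norm D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Let $C_1\ge1$ be large in terms of $\beta$, and take $C_\beta\ge C_1$. If $\nu sL\le C_1$, then \eqref{eq:canonical} gives $Q(W)\le2C_1q$ for the canonical representation. So assume $\nu sL>C_1$. Then $n\ge sL>C_1/\nu$, and $p=2+1/\nu+\log k$ satisfies $p\le4n/C_1$. Since $\E\calA\calA^*\succeq(n\nu/\beta)\id$, estimate \eqref{eq:AAstar} shows that $\calA\calA^*\succeq\frac{n\nu}{2\beta}\id$ with probability at least $\frac34$.

Let $\Omega$ be the event that this holds and that $\calZ_0$ solves $\calP_{1,2}$, so that $\PP(\Omega)\ge\frac14$. Let $\upsilon$ be as in \eqref{eq:KKT} on $\Omega$, and zero elsewhere. From $\norm{\calA^*\upsilon}_F^2\le n$ we get $\nu\norm\upsilon_2^2\le2\beta$. Define
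\[
 w_{\ell j}=\frac{\E(\upsilon_\ell\bar a_{\ell j})}{\PP(\Omega)},\qquad\ell\in[q],\ j\in S .
\]
Then $\sum_\ell w_{\ell j}b_{\ell j}=\E(\calA_j^*\upsilon)/\PP(\Omega)=\calE(j)$, so $W$ is a representation. The $a_{\ell j}$ are orthonormal in $L^2$, and Bessel's inequality gives $\omega_\ell^2\le16\,\E\abs{\upsilon_\ell}^2$. Consequently
\[
 N(\omega)^2\le\nu\norm W_F^2\le32\beta .
\]
This proves the theorem if $L$ is bounded in terms of $\beta$.

Otherwise we may assume $\log(2eL)\le L/(2\beta)$. Put $t=\lceil sL\rceil$, so that $1/\nu\le t\le2sL$. For every $i$,
\[
 \log(n_i/t)\ge L/\beta-\log(2eL)\ge L/(2\beta),
\]
and in particular $t\le n_i$. Fix $i$ and a unit vector $x\in\C^{k_i}$, and let $D=\diag(\overline{B^ix})$. Then $\norm D_F=1$. For each of the $n_i$ columns $j$ of user $i$ we have $\abs{a_j^*D\upsilon}=\abs{x^*\calA_j^*\upsilon}\le1$. Lemma~\ref{lem:quotient} yields $c\sqrt{L/\beta}\,\norm{D\upsilon}_2\le1+\sqrt{2\beta}\,\zeta$. Therefore
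\[
 \norm{D_\omega B^ix}_2^2\le16\,\E\norm{D\upsilon}_2^2\le C\beta^2/L .
\]
Taking the supremum over $i$ and $x$ gives $LN(\omega)^2\le C\beta^2$, and hence $Q(W)\le C\beta^2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
Let $m=\lfloor(1-\delta)q_*/q\rfloor$, and replace each frame vector by $m$ copies scaled by $m^{-1/2}$. The new frames are equal-norm and Parseval. The new measurements contain the old ones up to scaling, so the probability that $\calZ_0$ is a solution does not decrease. We may thus assume $\frac12(1-\delta)q_*\le q\le(1-\delta)q_*$. Passing to subsequences, we may also assume $q^{-1}\sum_is_ik_i\to\alpha$ and $\nu s\to\alpha'$. These limits are finite, with $\alpha\le\alpha'$ and $\alpha+\alpha'>1$.

Let $J$ be the set of the $n^*$ columns of length $k$. Then $\E\calA_J\calA_J^*=\nu n^*\id$. Since $1/\nu\le2s$, we can apply \eqref{eq:AAstar} with $p=2s+\log k=o(n^*)$. With probability tending to $1$, it gives $\calA_J\calA_J^*\succeq(1-o(1))\nu n^*\id$. Every solution of \eqref{eq:KKT} has $\norm{\calA_J^*\upsilon}_F^2\le n^*$, and so on this event
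\[
 \nu\norm\upsilon_2^2\le1+o(1).
\]
On the other hand, $\calA_S(\calA_S^*\calA_S+\tau)^{-1}\calA_S^*\preceq\id$ for every $\tau>0$. By Lemma~\ref{lem:MP}, every solution of \eqref{eq:KKT} also satisfies
\[
 \nu\norm\upsilon_2^2\ge\nu\langle\calE,(\calA_S^*\calA_S+\tau)^{-1}\calE\rangle=\alpha'\int\frac{d\rho_\alpha(x)}{x+\tau}+o_\PP(1).
\]
As $\tau\downarrow0$, the main term increases to $\alpha'/(1-\alpha)>1$ if $\alpha<1$, and to infinity otherwise. For a small fixed $\tau$ the two bounds are incompatible. Hence \eqref{eq:KKT} has no solution, with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:l1}]
Apply Lemma~\ref{lem:quotient} with $D=\id$, $m=n$ and $t=q$. With probability at least $\frac78$ we have $\zeta\le C\sqrt q$. Since $n/q$ is large, this implies
\[
 \max_j\abs{a_j^*z}\ge c\sqrt{\log(n/q)}\,\norm z_2\qquad\text{for all }z\in\C^q .
\]
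By \eqref{eq:AstarA}, $\norm{\calA_S}^2\le C(1+\nu s)$ with probability at least $\frac78$. So there is an outcome for which both estimates hold and $Z_0$ is an $\ell_1$-minimizer. For this outcome, the optimality condition provides $\upsilon$ such that all entries of $\calA^*\upsilon$ have modulus at most $1$, with equality in the columns in $S$.

The $(\kappa,j)$ entry of $\calA^*\upsilon$ is $a_j^*z_\kappa$, where $z_\kappa=\diag(\overline{B^1e_\kappa})\upsilon$. Hence
\[
 \nu\norm\upsilon_2^2=\sum_{\kappa\in[k]}\norm{z_\kappa}_2^2\le\frac{Ck}{\log(n/q)},\qquad
 ks=\norm{\calA_S^*\upsilon}_F^2\le C(1+\nu s)\norm\upsilon_2^2 .
\]
Together these give $\nu s\log(n/q)\le C(1+\nu s)$. As $n/q$ is large, we conclude that $\nu s\log(n/q)\le C$, which is the claim.
\end{proof}

\end{document}
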